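# A short proof of global existence for the Navier–Stokes equations in a curved thin domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miura proved that the Navier–Stokes equations with Navier's slip conditions, in a domain of thickness $\varepsilon$ around a closed surface, have a global strong solution for data of size $\varepsilon^{-1/2}$. We give a short proof of the full theorem, including all the uniform linear estimates on which it rests. The nonlinear term is estimated without decomposing the velocity into average and residual parts. Instead, we bound vortex stretching pointwise by quantities to which the Dirichlet Poincaré inequality applies.

## 1. Introduction

### Setting

Let $\Gamma\subset\mathbb R^3$ be a closed connected surface of class $C^4$ with outward unit normal $n$, and put $P=I-n\otimes n$. Let $g_0,g_1\in C^3(\Gamma)$ satisfy $g:=g_1-g_0>0$. For $0<\varepsilon\le1$ set
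$$\Omega=\Omega_\varepsilon=\{y+rn(y):y\in\Gamma,\ \varepsilon g_0(y)<r<\varepsilon g_1(y)\}.$$
As in [M2], we normalize $\varepsilon$ so that $|g_0|$ and $|g_1|$ are smaller than the radius of a fixed closed tubular neighbourhood of $\Gamma$. The boundary of $\Omega$ has outward normal $n_\varepsilon$ and two components $\Gamma^i_\varepsilon=\{r=\varepsilon g_i\}$, $i=0,1$. We consider
$$
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\quad \operatorname{div}u=0&&\text{in }\Omega,\\
&u\cdot n_\varepsilon=0,\quad 2\nu[D(u)n_\varepsilon]_{\tan}+\gamma^i_\varepsilon u=0&&\text{on }\Gamma^i_\varepsilon,
\end{aligned}\tag{NS}
$$
with $u(0)=u_0$. Here $\nu>0$ is fixed, $(\nabla u)_{ij}=\partial_ju_i$, and $D(u)$ is the symmetric part of $\nabla u$.

Let $\mathcal R$ be the space of fields $x\mapsto b_1\times x+b_2$ that are tangent to $\Gamma$. Let $\mathcal K$ be the space of Killing fields on $\Gamma$, that is, tangent $H^1$ fields $v$ with $P(\nabla_\Gamma v+\nabla_\Gamma v^T)P=0$. A subscript $g$, $0$ or $1$ selects the fields that are pointwise orthogonal on $\Gamma$ to $\nabla_\Gamma g$, $\nabla_\Gamma g_0$ or $\nabla_\Gamma g_1$, respectively.

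We make the assumptions of [M2]. The friction coefficients are constants with $0\le\gamma^i_\varepsilon\le C\varepsilon$, and one of the following holds.

* **(A1)** For some $i$ and some $c>0$, $\gamma^i_\varepsilon\ge c\varepsilon$ for all $\varepsilon$.
* **(A2)** $\mathcal K_g=\{0\}$.
* **(A3)** $\mathcal R_g=\mathcal R_0\cap\mathcal R_1$, $\mathcal R_g|_\Gamma=\mathcal K_g$, and $\gamma^0_\varepsilon=\gamma^1_\varepsilon=0$.

Put $\mathcal Z=\mathcal R_g$ under (A3) and $\mathcal Z=\{0\}$ otherwise. Write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$ and $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, where $H^0=L^2$. Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields tangent to $\partial\Omega$, and define
$$\mathcal H=L^2_\sigma\cap\mathcal Z^\perp,\qquad \mathcal V=\mathcal H\cap H^1,\qquad
a(u,v)=2\nu(D(u),D(v))+\sum_i\gamma^i_\varepsilon\int_{\Gamma^i_\varepsilon}u\cdot v.$$
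The orthogonal projections onto $\mathcal H$ and $L^2_\sigma$ are denoted by $\mathbb P$ and $\mathbb L$. Finally, let
$$Mu(y)=\frac1{\varepsilon g(y)}\int_{\varepsilon g_0(y)}^{\varepsilon g_1(y)}u(y+rn(y))\,dr,\qquad M_\tau u=PMu,$$
and let $H^{-1}(\Gamma,T\Gamma)$ be the dual of the space of tangent $H^1$ fields on $\Gamma$.

**Theorem.** *(a) There are $\varepsilon_0\in(0,1]$ and $C>0$ such that*
$$C^{-1}\|u\|_1^2\le a(u,u)\le C\|u\|_1^2\qquad(u\in\mathcal V,\ 0<\varepsilon\le\varepsilon_0).\tag{1}$$

*(b) For any such $\varepsilon_0$ there are $c_0\in(0,1]$ and $C>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $u_0\in\mathcal V$ and $f\in L^\infty(0,\infty;L^2(\Omega)^3)$, with $f(t)\perp\mathcal Z$ for a.e. $t$. Put*
$$
\begin{aligned}
\Lambda_1&=\|u_0\|_1^2+\|\mathbb Pf\|^2_{L^\infty(0,\infty;L^2(\Omega))},\\
\Lambda_0&=\|M_\tau u_0\|^2_{L^2(\Gamma)}+\|M_\tau\mathbb Pf\|^2_{L^\infty(0,\infty;H^{-1}(\Gamma,T\Gamma))}.
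\end{aligned}
$$
*If $\Lambda_0+\Lambda_1\le c_0\varepsilon^{-1}$, then (NS) has a unique global strong solution*
$$u\in C([0,\infty);\mathcal V)\cap L^2_{\rm loc}([0,\infty);D(A))\cap H^1_{\rm loc}([0,\infty);\mathcal H),$$
*where $A$ is the Stokes operator on $\mathcal H$ defined by the form $a$. With $E=\varepsilon^2\Lambda_1+\varepsilon\Lambda_0$ and $B=\Lambda_1+\varepsilon^{-1}E^2$, we have for all $t\ge0$*
$$
\begin{aligned}
\|u(t)\|_0^2&\le CE,&\qquad\int_0^t\|u\|_1^2\,ds&\le CE(1+t),\\
\|u(t)\|_1^2&\le CB,&\qquad\int_0^t\|u\|_2^2\,ds&\le CB(1+t).
\end{aligned}\tag{2}
$$

### Previous results

Global existence for large data in thin domains goes back to Raugel and Sell [RS]. Temam and Ziane treated product domains [TZ1] and spherical shells [TZ2]. Iftimie, Raugel and Sell [IRS], Hoang and Sell [HS], and Hoang [H] treated Navier's conditions in domains of variable thickness over a flat torus.

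For a general closed surface the result is due to Miura, who assumes $\Gamma\in C^5$ and $g_i\in C^4$. Part (a) is [M1, Theorem 2.4]. The existence statement in (b) is the main theorem of [M2], Theorem 2.6. To my knowledge, Miura's is the only proof in the literature. It has three stages.

1. The paper [M1] proves uniform estimates for $A$. Its $H^2$ estimate requires approximation by $H^3$ fields satisfying the slip conditions, and a reduction of second-order boundary integrals using covariant derivatives.
2. Sections 4, 6 and 7 of [M2] estimate $((u\cdot\nabla)u,Au)$ by splitting $u$ into an extension of $M_\tau u$ tangent to $\partial\Omega$ and a residual. This requires estimates for the derivatives, divergence and curl of the average, product estimates, and an anisotropic Agmon inequality.
3. The conclusion uses the uniform Gronwall lemma, with a separate argument for short times.

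### What is new

The contribution of this paper is the proof, which simplifies each stage.

1. The uniform $H^2$ estimate follows by applying a first-order div–curl inequality to four explicit vector fields. The only boundary geometry needed is one extension $N$ of the normal.
2. The nonlinear estimate follows from the pointwise inequality (15) and one scalar $L^4$ inequality. It uses no averages, no extension operator and no uniform $L^\infty$ estimate. This is the main simplification.
3. One Lyapunov function gives the bound for all times.

The proof also gives slightly more. It needs one derivative less of $\Gamma$ and $g_i$, and it removes the term $\|u\|_0^2\|u\|_1^4$ from the trilinear estimate [M2, Lemma 7.1].

It also contains Miura's second result, [M2, Theorem 2.7]. Indeed, suppose that $\Lambda_1\le c_1\varepsilon^{-1+\alpha}$ and $\Lambda_0\le c_2\varepsilon^{-1+\beta}$ with $\alpha,\beta>0$. Then (b) applies for small $\varepsilon$, and
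$$E\le C(\varepsilon^{1+\alpha}+\varepsilon^\beta),\qquad B\le C(\varepsilon^{-1+\alpha}+\varepsilon^{-1+2\beta}).$$
So (2) gives the bounds of that theorem, with $\varepsilon^{-1+\beta}$ improved to $\varepsilon^{-1+2\beta}$.

Several ingredients are known ideas, which we reprove in the form needed.

* The identity behind Lemma 2 is classical; see [G, §3.1].
* Cancellation between the two boundary components is used in [M1]. For a div–curl inequality in shells of constant thickness it is used in [WB].
* Uniform Korn inequalities in curved thin domains are due to Lewicka and Müller [LM]. Section 3 condenses the compactness argument of [HS, M1].
* Correcting the vorticity by a term linear in $u$, and deducing (11), is an idea of Hoang [H], also used by Miura.
* Anisotropic inequalities like Lemma 1 appear in [TZ1].

### What is quoted

We use textbook facts: the Sobolev, trace and Rellich theorems, the Helmholtz decomposition $(L^2_\sigma)^\perp=\nabla H^1$, and the compactness and time-continuity lemmas of the Galerkin method [T]. Beyond these, we use only the classical regularity theorem for the Stokes problem on a *fixed* domain. See [SS, AR] for zero friction and [AACG] for nonzero friction.

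> **(R)** On a bounded $C^3$ domain, let the friction coefficient be a nonnegative constant on each boundary component. Suppose that $F\in L^2$ and that $u\in L^2_\sigma\cap H^1$ satisfies $a(u,v)=(F,v)$ for all $v\in L^2_\sigma\cap H^1$. Then $u\in H^2$, $u$ satisfies the boundary conditions in (NS), and $-\nu\Delta u+\nabla p=F$ for some $p\in H^1$.

This statement is purely qualitative. Every estimate that is uniform in $\varepsilon$ is proved below. Constants $C$ never depend on $\varepsilon$, on time, or on the data.

## 2. Geometry and two inequalities

### The extended normal

Let $d$ be the signed distance to $\Gamma$. For a function $\eta$ on $\Gamma$, let $\bar\eta$ be its extension that is constant along normal lines. Put
$$\rho=\frac{d-\varepsilon\bar g_0}{\bar g},\qquad N=\frac{\nabla\rho}{|\nabla\rho|},\qquad\Pi=I-N\otimes N.$$
Then $\Omega=\{0<\rho<\varepsilon\}$, and $\rho$ is bounded in $C^3$ uniformly in $\varepsilon$. We have
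$$\bar g\nabla\rho=\bar n-\varepsilon\nabla\bar g_0-\rho\nabla\bar g,$$
where the last two terms are orthogonal to $\bar n$ and are $O(\varepsilon)$ in $\Omega$. Hence $|\nabla\rho|\ge1/\bar g$, and
$$\|N\|_{C^2(\overline\Omega)}\le C,\qquad|N-\bar n|\le C\varepsilon,\qquad n_\varepsilon=(-1)^{i+1}N\ \text{ on }\Gamma^i_\varepsilon.\tag{3}$$

### Rescaling

Let $\Sigma=\Gamma\times(0,1)$. Parametrize $\Omega$ by $\Phi(y,s)=y+\varepsilon(g_0(y)+sg(y))n(y)$, and write $\tilde\varphi=\varphi\circ\Phi$. Then $M\varphi=\int_0^1\tilde\varphi\,ds$.

The volume element is $\varepsilon gJ\,dy\,ds$. Here $J=(1-r\kappa_1)(1-r\kappa_2)$, with $r=\varepsilon(g_0+sg)$ and $\kappa_1,\kappa_2$ the principal curvatures of $\Gamma$. Thus $C^{-1}\le J\le C$ and $|J-1|\le C\varepsilon$. The area elements of $\Gamma^i_\varepsilon$ and $\Gamma$ are uniformly comparable. Also $\partial_s\Phi=\varepsilon gn$, and $\partial_\tau\Phi=\tau+O(\varepsilon)$ for unit vectors $\tau$ tangent to $\Gamma$. Therefore, with uniform constants,
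$$\|\tilde\varphi\|_{L^p(\Sigma)}\simeq\varepsilon^{-1/p}\|\varphi\|_{L^p(\Omega)},\qquad
|\nabla_\Gamma\tilde\varphi|+\varepsilon^{-1}|\partial_s\tilde\varphi|\le C|\nabla\varphi|\circ\Phi.\tag{4}$$

The one-dimensional Poincaré inequalities in $s$ give
$$\|\varphi\|_0\le C\varepsilon\|\nabla\varphi\|_0\quad(\varphi\in H^1_0),\qquad
\|\varphi-\overline{M\varphi}\|_0\le C\varepsilon\|\nabla\varphi\|_0\quad(\varphi\in H^1).\tag{5}$$
If $u\in\mathcal V$, then $u\cdot N\in H^1_0$. So (3) and (5) give
$$\|u\cdot\bar n\|_0\le C\varepsilon\|u\|_1\qquad(u\in\mathcal V).\tag{6}$$

**Lemma 1.** *For $\varphi\in H^1(\Omega)$,*
$$\|\varphi\|_{L^4}^4\le C\|\varphi\|_1^2\big(\varepsilon^{-1}\|\varphi\|_0^2+\|\varphi\|_0\|\varphi\|_1\big).$$

*Proof.* On $\mathbb R^2\times(0,1)$, apply the embedding $H^1\subset L^6$ to $\psi(\lambda y,s)$, where $\lambda>0$. This gives
$$\|\psi\|_{L^6}\le C\lambda^{1/3}\|\nabla_y\psi\|_{L^2}+C\lambda^{-2/3}\big(\|\psi\|_{L^2}+\|\partial_s\psi\|_{L^2}\big).$$
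Optimizing in $\lambda$ yields $\|\psi\|_{L^6}^3\le C\|\nabla_y\psi\|_{L^2}^2(\|\psi\|_{L^2}+\|\partial_s\psi\|_{L^2})$. With a fixed finite atlas and partition of unity on $\Gamma$, we obtain
$$\|\tilde\varphi\|_{L^6(\Sigma)}^3\le C\|\tilde\varphi\|_{H^1(\Sigma)}^2\big(\|\tilde\varphi\|_{L^2(\Sigma)}+\|\partial_s\tilde\varphi\|_{L^2(\Sigma)}\big).$$
By (4), $\|\varphi\|_{L^6}^3\le C\|\varphi\|_1^2(\varepsilon^{-1}\|\varphi\|_0+\|\varphi\|_1)$. Finally, $\|\varphi\|_{L^4}^4\le\|\varphi\|_0\|\varphi\|_{L^6}^3$. ∎

**Lemma 2.** *Let $v\in H^1(\Omega)^3$ satisfy either $v\cdot N=0$ on $\partial\Omega$ or $\Pi v=0$ on $\partial\Omega$. Then*
$$\|v\|_1\le C\big(\|\operatorname{curl}v\|_0+\|\operatorname{div}v\|_0+\|v\|_0\big),\qquad
\|v\|_1\le C\big(\|D(v)\|_0+\|v\|_0\big).$$

*Proof.* We may assume $v\in C^2(\overline\Omega)$. Indeed, approximate $\Pi v$ and $v\cdot N$ in $H^1$ by smooth $v_k$ and $\phi_k$, using compactly supported approximations for the one with zero trace. Then $\Pi v_k+\phi_kN$ satisfies the same boundary condition and tends to $v$.

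Put $Y=(v\cdot\nabla)v-(\operatorname{div}v)v$. Then $\operatorname{div}Y=\operatorname{tr}((\nabla v)^2)-(\operatorname{div}v)^2$, so
$$|\nabla v|^2=|\operatorname{curl}v|^2+(\operatorname{div}v)^2+\operatorname{div}Y
=2|D(v)|^2-(\operatorname{div}v)^2-\operatorname{div}Y.\tag{7}$$

We compute $Y\cdot N$ on $\partial\Omega$. If $v\cdot N=0$ there, differentiating this relation along the tangent vector $v$ gives $Y\cdot N=-v\cdot(\nabla N)v$. If $v=\phi N$ there, then $Y\cdot N=-\phi\operatorname{tr}((\nabla v)\Pi)$. This involves only tangential derivatives of $v=\phi N$, and so equals $-|v|^2\operatorname{div}N$.

In both cases $Y\cdot N=v\cdot Tv$ on $\partial\Omega$, for a matrix field $T$ with $\|T\|_{C^1(\overline\Omega)}\le C$. Since $n_\varepsilon=\pm N$, the fields $Y$ and $(v\cdot Tv)N$ have the same flux through $\partial\Omega$. Hence
$$\Big|\int_\Omega\operatorname{div}Y\Big|=\Big|\int_\Omega\operatorname{div}\big((v\cdot Tv)N\big)\Big|\le C\|v\|_0\|v\|_1.$$
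Now integrate (7) and use Young's inequality. ∎

## 3. Coercivity: proof of (a)

By the trace theorem on $\Sigma$ and (4), $\|u\|^2_{L^2(\partial\Omega)}\le C\varepsilon^{-1}\|u\|_1^2$. Since $\gamma^i_\varepsilon\le C\varepsilon$, the upper bound in (1) follows.

For the lower bound, by Lemma 2 it suffices to prove $\|u\|_0^2\le Ca(u,u)$ on $\mathcal V$ for all small $\varepsilon$. If this fails, there are $\varepsilon_k\to0$ and fields $u_k$ in the corresponding spaces $\mathcal V$ with
$$\|u_k\|_0^2=\varepsilon_k,\qquad a(u_k,u_k)=o(\varepsilon_k).$$
Lemma 2 gives $\|u_k\|_1^2\le C\varepsilon_k$. By (4), $\tilde u_k$ is bounded in $H^1(\Sigma)$ and $\partial_s\tilde u_k\to0$ in $L^2(\Sigma)$. A subsequence converges, weakly in $H^1(\Sigma)$ and strongly in $L^2(\Sigma)$, to a field $v=v(y)$ with $\int_\Gamma g|v|^2=1$. By (6), $v$ is tangent to $\Gamma$.

For every continuous tangent field $\tau$ on $\Gamma$,
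$$\tau\cdot\partial_\tau\tilde u_k=\tau\cdot(D(u_k)\circ\Phi)\tau+O(\varepsilon_k|\nabla u_k|\circ\Phi)\longrightarrow0\quad\text{in }L^2(\Sigma).$$
So $v\in\mathcal K$, and in particular $\operatorname{div}_\Gamma v=0$. For $\eta\in C^1(\Gamma)$,
$$0=\varepsilon_k^{-1}(u_k,\nabla\bar\eta)\longrightarrow\int_\Gamma gv\cdot\nabla_\Gamma\eta=-\int_\Gamma\eta\,v\cdot\nabla_\Gamma g.$$
Thus $v\in\mathcal K_g$. Each of the three assumptions now forces $v=0$, which is a contradiction.

* Under (A1), $\|\tilde u_k(\cdot,i)\|_{L^2(\Gamma)}^2\le C\varepsilon_k^{-1}a(u_k,u_k)\to0$, while these traces converge weakly to $v$.
* Under (A2), $\mathcal K_g=\{0\}$.
* Under (A3), $v=\zeta|_\Gamma$ for some $\zeta\in\mathcal Z$, and $0=\varepsilon_k^{-1}(u_k,\zeta)\to\int_\Gamma g|v|^2$. ∎

From now on, $\varepsilon_0$ is any number in $(0,1]$ for which (1) holds, and $\varepsilon\le\varepsilon_0$. No further smallness of $\varepsilon$ is used.

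## 4. The Stokes operator

The flow of a field $\zeta\in\mathcal Z$ consists of rigid motions preserving $\Gamma$, $g_0$ and $g_1$, and hence $\Omega$. So $\mathcal Z\subset L^2_\sigma$ and $L^2_\sigma\cap H^1=\mathcal V\oplus\mathcal Z$. Also $a(\cdot,\zeta)=0$, because $D(\zeta)=0$ and there is no friction under (A3).

By (1), the form $a$ on $\mathcal V$ defines a positive self-adjoint operator $A$ on $\mathcal H$ with compact inverse. For $u\in D(A)$, the identity $a(u,v)=(Au,v)$ holds for all $v\in\mathcal V\oplus\mathcal Z$. By (R), $u$ belongs to $H^2$ and satisfies the slip conditions, and $Au=-\nu\mathbb L\Delta u$. From (1) and $a(u,u)=(Au,u)$ we get
$$\|u\|_1\le C\|Au\|_0\le C\|u\|_2,\qquad\|u\|_1^2\le C\|u\|_0\|u\|_2.\tag{8}$$

### The boundary conditions

Fix $u\in D(A)$ and put
$$h=u\cdot N,\qquad\omega=\operatorname{curl}u,\qquad S=\Pi(\nabla N)^T,\qquad
\mu=\frac1\nu\Big(\frac{\gamma^0_\varepsilon+\gamma^1_\varepsilon}{\varepsilon}\rho-\gamma^0_\varepsilon\Big).$$
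Both $S$ and $\mu$ are uniformly bounded in $C^1(\overline\Omega)$. On both boundary components the slip conditions read
$$h=0,\qquad\Pi(\nabla u+\nabla u^T)N=-\mu u.$$
The first gives $\Pi\nabla h=0$, that is, $\Pi(\nabla u)^TN=-Su$. The second then gives $\Pi(\nabla u)N=(S-\mu I)u$. Write $\partial_N=N\cdot\nabla$, and recall that $\omega\times N=\Pi(\nabla u-\nabla u^T)N$ and $\Pi\omega=N\times(\omega\times N)$. We obtain
$$\partial_N(\Pi u)=Ku,\qquad\Pi\omega=Gu\qquad\text{on }\partial\Omega,\tag{9}$$
where the matrix fields $K$ and $G$ are defined on $\overline\Omega$ by
$$K=S-\mu I+\partial_N\Pi,\qquad G\xi=N\times\big((2S-\mu I)\xi\big).$$
Both are uniformly bounded in $C^1$, and $\Pi G=G$. The corrected vorticity
$$w=\omega-Gu\quad\text{therefore satisfies}\quad\Pi w\in H^1_0(\Omega)^3.\tag{10}$$

**Lemma 3.** *For $u\in D(A)$,*
$$Au=\nu\operatorname{curl}w+R\quad\text{with}\quad\|R\|_0\le C\|u\|_1,\tag{11}$$
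$$\|u\|_2\le C\|Au\|_0.\tag{12}$$

*Proof.* Since $w\times n_\varepsilon=0$ on $\partial\Omega$,
$$(\operatorname{curl}w,v)=(w,\operatorname{curl}v)\qquad(v\in H^1(\Omega)^3).\tag{13}$$
Taking for $v$ the gradient of a smooth function shows that $\operatorname{curl}w\in L^2_\sigma$. Now $-\Delta u=\operatorname{curl}w+\operatorname{curl}(Gu)$. This gives (11) with $R=\nu\mathbb L\operatorname{curl}(Gu)$. It also gives $\|\Delta u\|_0\le C(\|Au\|_0+\|u\|_1)$.

Consider the four $H^1$ fields
$$\nabla h,\qquad\nabla(\Pi u)_j-(Ku)_jN\quad(j=1,2,3).$$
On $\partial\Omega$ the first is normal, and the other three are tangent by (9). Each field, its curl and its divergence are bounded pointwise by $C(|\Delta u|+|\nabla u|+|u|)$. So Lemma 2 gives
$$\|h\|_2+\|\Pi u\|_2\le C(\|\Delta u\|_0+\|u\|_1).$$
Since $u=\Pi u+hN$, the bound on $\Delta u$ and (8) give (12). ∎

## 5. The nonlinear term

In a planar flow there is no vortex stretching, because the vorticity is normal to the plane and the normal velocity is zero. In $\Omega$, the fields $\Pi w$ and $h$ measure the failure of these two properties. Both vanish on $\partial\Omega$, and so are small by (5).

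**Proposition 4.** *For $u\in D(A)$,*
$$|((u\cdot\nabla)u,Au)|\le C\varepsilon^{1/2}\|u\|_1\|u\|_2^2+C\varepsilon^{-1/2}\|u\|_0\|u\|_1\|u\|_2.$$

*Proof.* Write $X_k=\|u\|_k$, and put
$$U=|u|+|\nabla u|,\qquad q=|\Pi w|+|\nabla h|.$$
Then $|w|+q\le CU$.

*Step 1: $q$ is small.* By (5) and (10), $\|\Pi w\|_0\le C\varepsilon X_2$. Since $h\in H^2\cap H^1_0$,
$$\|\nabla h\|_0^2=-(h,\Delta h)\le C\varepsilon\|\nabla h\|_0X_2.$$
Together with $q\le CU$, these give
$$\|q\|_0\le C\min\{X_1,\varepsilon X_2\}.\tag{14}$$

*Step 2: the pointwise bound.* Substitute $w=\Pi w+(w\cdot N)N$ in $w\cdot(\nabla u)w$. Every term contains a factor $\Pi w$, except
$$(w\cdot N)^2\,N\cdot\partial_Nu=(w\cdot N)^2(\partial_Nh-u\cdot\partial_NN).$$
Therefore
$$|w\cdot(\nabla u)w|\le C(q+|u|)U^2.\tag{15}$$

*Step 3: integration by parts.* Since $H^2\subset L^\infty\cap W^{1,4}$, the field $(u\cdot\nabla)u$ belongs to $H^1$. Its curl is $(u\cdot\nabla)\omega-(\nabla u)\omega$. Also $((u\cdot\nabla)w,w)=0$, because $u$ is divergence-free and tangent to $\partial\Omega$. So (13) and $\omega=w+Gu$ give
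$$((u\cdot\nabla)u,\operatorname{curl}w)=\big((u\cdot\nabla)(Gu)-(\nabla u)Gu,\,w\big)-\big((\nabla u)w,w\big).$$
The integrand of the first term on the right is bounded by $C|u|U^2$. By (11), (15) and Hölder's inequality,
$$
\begin{aligned}
|((u\cdot\nabla)u,Au)|&\le C\int_\Omega qU^2+C\int_\Omega|u|U(U+|R|)\\
&\le C\|q\|_0\|U\|_{L^4}^2+CX_1\|u\|_{L^4}\|U\|_{L^4}.
\end{aligned}\tag{16}
$$

*Step 4: the $L^4$ norms.* Put $\Theta=\varepsilon^{-1}X_0^2+X_0X_1$. Lemma 1, applied to $|u|$ and to $U$, gives
$$\|u\|_{L^4}^4\le CX_1^2\Theta,\qquad\|U\|_{L^4}^4\le C(\varepsilon^{-1}X_1^2X_2^2+X_1X_2^3).$$
By (14), $\|q\|_0^2$ is at most $C\varepsilon^2X_2^2$, and also at most $C\varepsilon X_1X_2$. Use the first bound with the first term of the estimate for $U$, and the second with the second. This gives
$$\|q\|_0^2\|U\|_{L^4}^4\le C\varepsilon X_1^2X_2^4.$$
Next, $X_1^2\le CX_0X_2$ by (8), so $X_1^2\|U\|_{L^4}^4\le CX_2^4\Theta$. Hence
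$$\|u\|_{L^4}\|U\|_{L^4}\le CX_2\Theta^{1/2}\le CX_2(\varepsilon^{-1/2}X_0+\varepsilon^{1/2}X_1).$$
Insert the last two displayed estimates in (16) and use $X_1\le X_2$. ∎

## 6. Global existence: proof of (b)

Put $F=\mathbb Pf$. Since $\varepsilon\le1$ and $c_0\le1$, the hypothesis gives
$$E\le c_0,\qquad\varepsilon B\le2c_0.\tag{17}$$

### Step 1: the data

This is the only step that uses averages, and it does so because they appear in the hypothesis. For $v\in\mathcal V$ let $m=M_\tau v$. Then $v-\bar m=\bar P(v-\overline{Mv})+(v\cdot\bar n)\bar n$, so (4)–(6) give
$$\|v-\bar m\|_0\le C\varepsilon\|v\|_1,\qquad\|m\|_{H^1(\Gamma)}\le C\varepsilon^{-1/2}\|v\|_1.$$
In particular, $\|v\|_0\le C\varepsilon\|v\|_1+C\varepsilon^{1/2}\|m\|_{L^2(\Gamma)}$. Moreover,
$$(F,v)=(F,v-\bar m)+\varepsilon\int_\Sigma(J-1)g\,\tilde F\cdot m+\varepsilon\int_\Gamma M_\tau F\cdot gm.$$
The first two terms are bounded by $C\varepsilon\|F\|_0\|v\|_1$. The third is bounded by $C\varepsilon^{1/2}\|M_\tau F\|_{H^{-1}(\Gamma,T\Gamma)}\|v\|_1$. Thus
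$$\|u_0\|_0^2\le CE,\qquad|(F(t),v)|\le CE^{1/2}\|v\|_1\quad(v\in\mathcal V,\ \text{a.e. }t).\tag{18}$$

### Step 2: a priori bounds

Let $\mathbb P_j$ be the orthogonal projection onto the span of the first $j$ eigenfunctions of $A$. Let $u_j$ be the solution, in this span, of
$$u_j'+Au_j+\mathbb P_j(u_j\cdot\nabla)u_j=\mathbb P_jF,\qquad u_j(0)=\mathbb P_ju_0.$$
Put $e_k=\|A^{k/2}u_j\|_0^2$ for $k=0,1,2$. By (1), (8) and (12), $e_k$ is uniformly comparable to $\|u_j\|_k^2$. In particular $e_0\le Ce_1$ and $e_1\le Ce_2$. Since $\mathbb P_j$ is a spectral projection, (18) and (1) give $e_0(0)\le CE$ and $e_1(0)\le C\Lambda_1$.

Test the equation with $u_j$. The nonlinear term vanishes, and (18) gives
$$e_0'+e_1\le CE.\tag{19}$$
Hence $u_j$ exists for all time, $e_0\le CE$, and $\int_0^te_1\le CE(1+t)$.

Now test with $Au_j$. Proposition 4 and $e_0\le CE$ give
$$\tfrac12e_1'+e_2\le C(\varepsilon e_1)^{1/2}e_2+C(\varepsilon^{-1}Ee_1e_2)^{1/2}+(\Lambda_1e_2)^{1/2}.$$
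By Young's inequality, there are constants $C_1,C_2$ such that, with $\kappa=C_2\varepsilon^{-1}E$,
$$e_1'+\tfrac32e_2\le C_1(\varepsilon e_1)^{1/2}e_2+\kappa e_1+C\Lambda_1.\tag{20}$$

Define $L=e_1+2\kappa e_0$. Then $L(0)\le CB$ and $L\le C(e_2+\kappa e_1)$. Suppose that
$$C_1(\varepsilon e_1)^{1/2}\le\tfrac12\quad\text{on }[0,t_*].\tag{21}$$
Adding $2\kappa$ times (19) to (20) gives
$$L'+e_2+\kappa e_1\le CB\quad\text{a.e. on }[0,t_*].\tag{22}$$
So $L'+C^{-1}L\le CB$, and therefore $e_1\le L\le C_3B$ on $[0,t_*]$. The constant $C_3$ does not depend on $t_*$, $j$ or $c_0$, and we take it large enough that $L(0)\le C_3B$ in any case.

Choose $c_0\in(0,1]$ with $C_1(2C_3c_0)^{1/2}\le\frac14$. By (17), $C_1(\varepsilon e_1)^{1/2}\le\frac14$ at $t=0$, and also throughout any interval on which (21) holds. By continuity, (21) holds for all time. Thus $e_1\le CB$, and integrating (22) gives $\int_0^te_2\le CB(1+t)$. This proves (2) for $u_j$, uniformly in $j$.

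### Step 3: passage to the limit

This step is standard, and $\varepsilon$ is now fixed. We have $\|(u_j\cdot\nabla)u_j\|_0\le C_\varepsilon\|u_j\|_1\|u_j\|_2$. So on each bounded time interval, $u_j$ is bounded in $L^\infty(\mathcal V)\cap L^2(D(A))\cap H^1(\mathcal H)$.

By the Aubin–Lions lemma and a diagonal argument, a subsequence converges on every bounded interval, weakly in $L^2(D(A))\cap H^1(\mathcal H)$ and strongly in $L^2(\mathcal V)$. The nonlinear terms then converge in $L^1$ of space-time, and hence weakly in $L^2$. The limit satisfies
$$u'+Au+\mathbb P(u\cdot\nabla)u=\mathbb Pf,\qquad u(0)=u_0.$$
It is continuous with values in $\mathcal V$, since $L^2(D(A))\cap H^1(\mathcal H)\subset C(\mathcal V)$. It satisfies (2) by lower semicontinuity.

To recover the pressure, note that $\partial_tu-\nu\Delta u+(u\cdot\nabla)u-f$ is orthogonal to $\mathcal H$. Each of its four terms is also orthogonal to every $\zeta\in\mathcal Z$. Indeed, $\partial_tu\in\mathcal H$, $-\nu\mathbb L\Delta u=Au\in\mathcal H$, $f\perp\mathcal Z$ by assumption, and
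$$((u\cdot\nabla)u,\zeta)=-(u,D(\zeta)u)=0.$$
The expression is therefore orthogonal to $L^2_\sigma=\mathcal H\oplus\mathcal Z$, so it is a gradient. Thus $u$ solves (NS).

Finally, let $v$ be the difference between $u$ and another strong solution with the same data. Then
$$\tfrac12\tfrac{d}{dt}\|v\|_0^2+a(v,v)=-((v\cdot\nabla)u,v)\le C_\varepsilon\|u\|_2\|v\|_1\|v\|_0.$$
By (1), Young's inequality and Gronwall's inequality, $v=0$. ∎
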